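\documentclass{amsproc}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand\cC{{\mathcal C}}
\newcommand\cH{{\mathcal H}}
\newcommand\cI{{\mathcal I}}
\newcommand\cP{{\mathcal P}}
\newcommand\cX{{\mathcal X}}
\newcommand\cY{{\mathcal Y}}
\newcommand\fg{{\mathfrak g}}
\newcommand\Ann{{\rm Ann}}
\newcommand\End{{\rm End}}
\newcommand\Hom{{\rm Hom}}
\newcommand\op{{\rm op}}

\begin{document}

\title{Balanced pairings of Artinian bimodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bergman proved that two Artinian modules over a commutative ring have
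finite length if they admit a nondegenerate bilinear pairing, and asked
what remains true for balanced pairings of bimodules ${}_SA_R$,
${}_RB_T$ over noncommutative rings. We answer this question. If $A$ and
$B$ are Artinian on both sides, then they have finite length on both
sides. If they are only Artinian over $R$, then both may have infinite
length, already when $R$ is the first Weyl algebra; this cannot happen
when $R$ satisfies a polynomial identity. For Artinian bimodules, we
determine exactly which combinations of the four one-sided descending
chain conditions force finite length.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

This paper is concerned with the following theorem of Bergman
\cite{Bergman}. Let $A,B,C$ be modules over a commutative ring, and
$f : A \times B \to C$ a nondegenerate bilinear map. If $A$ and $B$ are
Artinian, then they have finite length. Equivalently, the tensor product
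of two Artinian modules only depends on suitable quotients of finite
length. In particular, this tensor product has finite length, a fact
which goes back to \cite{FH}.

Over noncommutative rings, one considers an $(S,R)$-bimodule $A$, an
$(R,T)$-bimodule $B$, and a balanced map $f$. There are now four
one-sided modules,
\begin{equation}\label{eqn:four}
{}_SA, \qquad A_R, \qquad {}_RB, \qquad B_T,
\end{equation}
and hence many ways to read the word ``Artinian''. Bergman gave
counterexamples to some of the resulting statements, and raised the
question whether others are true. We decide all of them.

We call $A_R$, ${}_RB$ the \emph{inner} modules, and ${}_SA$, $B_T$ the
\emph{outer} ones. Assume that $f$ is nondegenerate and that $A$, $B$
are Artinian as bimodules. We show that \emph{an Artinian inner module
has finite length as soon as one of the two outer modules is Artinian}.
Also, a bimodule of the pair which is Artinian on both sides has finite
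length on both sides. No other combination of Artinian conditions on the
modules (\ref{eqn:four}) gives a conclusion of finite length; the
precise statement is Theorem \ref{thm:main}.

In particular, the most direct generalization of Bergman's theorem, in
which only $A_R$ and ${}_RB$ are assumed Artinian, is false. We give an
explicit counterexample over the first Weyl algebra, a simple Noetherian
domain (Theorem \ref{thm:weyl}). We also show that for general $R$, a
nondegenerate pairing puts no restriction on the lattices of submodules
of $A$ and $B$ above their socles (Theorem \ref{thm:universal}). This
generalization does hold when the primitive quotients of $R$ are
Artinian, for instance over any ring with a polynomial identity
(Corollary \ref{cor:pi}).

Besides \cite{Bergman}, the closest earlier work that we know of is due
to Mezzetti \cite{Mezzetti}. He obtains finite length for modules paired
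into a bimodule with essential socles, assuming among other things both
chain conditions on annihilators. His result is related to Lenagan's
theorem \cite{Lenagan} on bimodules which are Noetherian on both sides.
Here we use no ascending chain condition and no assumption on $C$.

The positive results are proved in Section \ref{sec:fin}. The main tool
is a torsion pair in the category of Artinian bimodules: each of them is
an extension of a bimodule on which $R$ acts through a semiprimary
quotient, by a ``divisible'' one. The divisible part is then shown to
pair trivially with $A$. This adapts the commutative argument of
\cite{Bergman, FH}, which rests on the vanishing of the tensor product
of a torsion module with a divisible one. Section \ref{sec:ex} contains
the counterexamples, and ends with the classification theorem.

\medskip

\noindent
{\bf Notation and conventions.}
Rings are associative with $1$, modules are unital, and ideals are
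two-sided. A bimodule is \emph{Artinian}, \emph{simple}, or \emph{of
finite length} if its lattice of sub-bimodules has the corresponding
property. A bimodule which is Artinian on one side is thus Artinian.

Throughout, $R,S,T$ are rings, $A$ is an $(S,R)$-bimodule, $B$ an
$(R,T)$-bimodule and $C$ an $(S,T)$-bimodule. A \emph{pairing} is a
biadditive map $f : A \times B \to C$ such that
\[ f(sa,b) = s f(a,b), \quad f(ar,b) = f(a,rb), \quad
f(a,bt) = f(a,b) t \]
for all $a \in A$, $b \in B$, $r \in R$, $s \in S$ and $t \in T$. Its
\emph{kernels} are the sub-bimodules
\[ \{ a \in A \mid f(a,B) = 0 \}, \qquad
\{ b \in B \mid f(A,b) = 0 \}, \]
and $f$ is \emph{nondegenerate} if both are zero. When $S$ and $T$ are
not mentioned, they are the ring of integers, or the ground field if $R$
is an algebra.

\section{Finiteness results}
\label{sec:fin}

\subsection{Endofinite simple modules}
\label{subsec:endo}

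Let $\cP$ be the set of ideals $P \subset R$ such that $R/P$ is a simple
Artinian ring. Let $\cI$ be the set of finite products of elements of
$\cP$, including the empty product $R$. A simple $R$-module $V$ is
called \emph{endofinite} if $\Ann_R(V) \in \cP$. By the density theorem,
this means that $V$ has finite dimension over $\End_R(V)$.

\begin{lemma}\label{lem:length}
An Artinian (left or right) $R$-module which is killed by some
$I \in \cI$ has finite length.
\end{lemma}

\begin{proof}
Say $M$ is a right module, and $I = P_1 \cdots P_n$ with
$P_i \in \cP$. The submodules $M P_1 \cdots P_i$ form a finite
descending filtration of $M$ ending at $0$. Its $i$th quotient is an
Artinian $R/P_i$-module, and hence is semisimple of finite length.
\end{proof}

The next lemma shows that two-sided descending chain conditions only
allow endofinite simple modules. The step that embeds a quotient of $R$
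in a power of the bimodule is the usual one in the theory of Noetherian
bimodules.

\begin{lemma}\label{lem:bimodule}
Assume that $A$ is Artinian over $S$ and over $R$. Then:

\begin{enumerate}

\item[{\rm (i)}] Every simple subquotient of $A_R$ is endofinite.

\item[{\rm (ii)}] If $A_R$ has finite length, then so has ${}_SA$.

\end{enumerate}

\end{lemma}

\begin{proof}
Consider first a simple subquotient $N$ of the bimodule $A$. The socle
of ${}_SN$ is nonzero as ${}_SN$ is Artinian, and it is a sub-bimodule.
So ${}_SN$ is semisimple, and of finite length. The same holds for
$N_R$. Choose generators $x_1,\ldots,x_n$ of ${}_SN$. Then the map
$r \mapsto (x_1 r, \ldots, x_n r)$ embeds the right module
$R/\Ann_R(N)$ in $N^n$. Hence $R/\Ann_R(N)$ is a semisimple ring, and
every simple subquotient of $N_R$ is endofinite.

(i) As $A$ is an Artinian bimodule, it is the union of a continuous
well-ordered ascending chain of sub-bimodules $(A_\alpha)$ such that
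$A_0 = 0$ and each $A_{\alpha+1}/A_\alpha$ is simple. Let
$Y \subset X \subset A$ be $R$-submodules with $X/Y$ simple, and let
$\alpha$ be the least index such that
$X \cap A_\alpha \not\subset Y$. By continuity, $\alpha$ is a successor,
say $\beta + 1$. The $R$-module
$(X \cap A_\alpha)/(X \cap A_\beta)$ maps onto $X/Y$ and embeds in
$A_\alpha/A_\beta$. So $X/Y$ is endofinite by the first step.

(ii) The bimodule $A$ has a finite composition series, and each of its
factors has finite length over $S$ by the first step.
\end{proof}

\subsection{A torsion pair}
\label{subsec:tp}

Let $\cC$ be the abelian category of Artinian $(R,T)$-bimodules. We say
that a left $R$-module $X$ is \emph{divisible} if $PX = X$ for all
$P \in \cP$; then $IX = X$ for all $I \in \cI$. Denote by $\cX$ the full
subcategory of $\cC$ formed by the divisible objects, and by $\cY$ the
one formed by the objects killed by some element of $\cI$.

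\begin{lemma}\label{lem:tp}
The pair $(\cX,\cY)$ is a torsion pair in $\cC$, in the sense of
\cite{Dickson}. More precisely:

\begin{enumerate}

\item[{\rm (i)}] There is no nonzero morphism from an object of $\cX$ to
an object of $\cY$.

\item[{\rm (ii)}] For any $B \in \cC$, there exists $I \in \cI$ such
that $IB \in \cX$ and $B/IB \in \cY$.

\end{enumerate}

\end{lemma}

\begin{proof}
(i) The image $Z$ of such a morphism satisfies $Z = IZ = 0$ for some
$I \in \cI$.

(ii) The subgroups $IB$, where $I \in \cI$, are sub-bimodules. Choose
$I$ such that $IB$ is minimal among them. For any $P \in \cP$, we have
$PI \in \cI$ and $PIB \subset IB$, so that $PIB = IB$. Thus
$IB \in \cX$. Clearly $B/IB \in \cY$.
\end{proof}

\begin{lemma}\label{lem:vanishing}
Let $M$ be an Artinian right $R$-module whose simple subquotients are
endofinite, and $X$ a divisible left $R$-module. Then
$M \otimes_R X = 0$.
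\end{lemma}

\begin{proof}
Let $V$ be an endofinite simple right module, with annihilator $P$. As
$X = PX$, the group $V \otimes_R X$ is generated by the elements
$v \otimes px = vp \otimes x$, where $p \in P$. So it is zero.

The module $M$ is the union of a continuous well-ordered ascending chain
of submodules $(M_\alpha)$ with $M_0 = 0$ and with simple quotients
$M_{\alpha+1}/M_\alpha$. The functor $- \otimes_R X$ is right exact and
commutes with direct limits. By transfinite induction, it vanishes on
every $M_\alpha$, and hence on $M$.
\end{proof}

\subsection{Application to pairings}
\label{subsec:app}

\begin{proposition}\label{prop:endofinite}
Let $f : A \times B \to C$ be a nondegenerate pairing. Assume that $A_R$
is Artinian with endofinite simple subquotients, and that the bimodule
$B$ is Artinian. Then there exists $I \in \cI$ such that $AI = 0$ and
$IB = 0$. In particular, $A_R$ has finite length, and so has ${}_RB$ if
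it is Artinian.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:tp}, we may choose $I \in \cI$ such that $IB$ is
divisible. The restriction of $f$ to $A \times IB$ factors through
$A \otimes_R IB$, which is zero by Lemma \ref{lem:vanishing}. Thus,
$f(ar,b) = f(a,rb) = 0$ for all $a \in A$, $r \in I$ and $b \in B$. As
$f$ is nondegenerate, this gives $AI = 0$ and $IB = 0$. We conclude by
Lemma \ref{lem:length}.
\end{proof}

\begin{corollary}\label{cor:pi}
Assume that every right primitive quotient of $R$ is Artinian, or that
every left primitive quotient is. If an Artinian right $R$-module and an
Artinian left $R$-module admit a nondegenerate pairing, then both have
finite length.
\end{corollary}

\begin{proof}
In the first case, all simple right modules are endofinite, and
Proposition \ref{prop:endofinite} applies. The second case follows by
passing to $R^{\op}$.
\end{proof}

The assumption of Corollary \ref{cor:pi} holds for semilocal rings. It
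also holds for rings satisfying a monic polynomial identity, since a
primitive ring of this kind is simple and finite-dimensional over its
center \cite{Kaplansky}. For commutative rings, we recover Bergman's
theorem.

Over an arbitrary ring, an Artinian outer module replaces the assumption
on $R$:

\begin{theorem}\label{thm:positive}
Let $f : A \times B \to C$ be a nondegenerate pairing, where $A_R$ is
Artinian.

\begin{enumerate}

\item[{\rm (i)}] If ${}_SA$ and the bimodule $B$ are Artinian, then
$A_R$ and ${}_SA$ have finite length.

\item[{\rm (ii)}] If $B_T$ is Artinian, then $A_R$ has finite length.

\end{enumerate}

\end{theorem}

\begin{proof}
(i) By Lemma \ref{lem:bimodule} (i) and Proposition
\ref{prop:endofinite}, the module $A_R$ has finite length. So has
${}_SA$ by Lemma \ref{lem:bimodule} (ii).

(ii) This is a standard argument with annihilators. For $a \in A$, the
set $a^\perp := \{ b \in B \mid f(a,b) = 0 \}$ is a $T$-submodule of
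$B$. These submodules have zero intersection. As $B_T$ is Artinian,
there exist $a_1,\ldots,a_n \in A$ with
$a_1^\perp \cap \cdots \cap a_n^\perp = 0$.

Let $r \in R$ satisfy $a_i r = 0$ for all $i$. Then $rB$ is contained in
each $a_i^\perp$, so that $rB = 0$. It follows that $f(Ar,B) = 0$, and
hence $Ar = 0$. Thus, the map $r \mapsto (a_1 r, \ldots, a_n r)$ embeds
$R/\Ann_R(A)$ in $A^n$, and this ring is right Artinian. Its radical $J$
is nilpotent, and each $AJ^i/AJ^{i+1}$ is semisimple and Artinian. So
$A_R$ has finite length.
\end{proof}

Passing to the opposite rings exchanges $A$ with $B$ and $S$ with $T$.
We refer to this as \emph{symmetry}.

\begin{corollary}\label{cor:two}
Assume that $A$ and $B$ are Artinian on both sides. Then:

\begin{enumerate}

\item[{\rm (i)}] If $A$ and $B$ admit a nondegenerate pairing, then they
have finite length on both sides.

\item[{\rm (ii)}] The bimodule $A \otimes_R B$ has finite length over
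$S$ and over $T$.

\end{enumerate}

\end{corollary}

\begin{proof}
(i) This follows from Theorem \ref{thm:positive} (i) and symmetry.

(ii) Let $\bar{A}$, $\bar{B}$ be the quotients of $A$, $B$ by the
kernels of the pairing $A \times B \to A \otimes_R B$. Then
$A \otimes_R B = \bar{A} \otimes_R \bar{B}$, and the induced pairing of
$\bar{A}$ with $\bar{B}$ is nondegenerate. By (i), the module
${}_R \bar{B}$ is finitely generated, say by $n$ elements, and
${}_S \bar{A}$ has finite length. So the $S$-module $A \otimes_R B$,
being a quotient of $\bar{A}^n$, has finite length. The assertion for
$T$ follows by symmetry.
\end{proof}

\section{Pairings of modules of infinite length}
\label{sec:ex}

In this section, $k$ denotes a field.

\subsection{The Weyl algebra}
\label{subsec:weyl}

Assume that $k$ has characteristic $0$, and let
\[ R := k \langle x, \partial \rangle/(\partial x - x \partial - 1). \]
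We use a chain of nonsplit extensions of simple $R$-modules; such
extensions were studied by McConnell and Robson \cite{MR}. Let $B$ be
the free $k[x]$-module with basis $(e_n)_{n \geq 1}$. Set $e_0 := 0$ and
\begin{equation}\label{eqn:action}
\partial (p \, e_n) := (p' + n x p) \, e_n + p \, e_{n-1}
\qquad (p \in k[x], \ n \geq 1).
\end{equation}
Then $\partial(pb) = p' b + p \, \partial b$ for all $p \in k[x]$ and
$b \in B$, so that $B$ is a left $R$-module. It is the union of the
submodules
\[ B_n := k[x] e_1 \oplus \cdots \oplus k[x] e_n \qquad (n \geq 0). \]

\begin{lemma}\label{lem:uniserial}
The proper submodules of $B$ are exactly the $B_n$. In particular, $B$
is Artinian of infinite length.
\end{lemma}

\begin{proof}
Let $m \geq 1$. On $B_m/B_{m-1} \cong k[x]$, the element
$\partial - mx$ acts by $p \mapsto p'$. As $k$ has characteristic $0$,
this quotient is a simple $R$-module.

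It suffices to show that a submodule $N$ which strictly contains
$B_{n-1}$ contains $B_n$. Let $m \geq n$ be the least integer such that
$N$ contains an element of $B_m \setminus B_{m-1}$. Then $N \cap B_m$
maps onto the simple module $B_m/B_{m-1}$. If $m = n$, we are done. If
$m > n$, then $N$ contains an element
\[ b \equiv e_m + q \, e_{m-1} \pmod{B_{m-2}}, \]
where $q \in k[x]$. By (\ref{eqn:action}), we have
\[ (\partial - mx) b \equiv (1 + q' - xq) \, e_{m-1} \pmod{B_{m-2}}. \]
The polynomial $1 + q' - xq$ equals $1$ if $q = 0$, and has degree
$\deg(q) + 1$ otherwise. So $N$ contains an element of
$B_{m-1} \setminus B_{m-2}$, which contradicts the choice of $m$.
\end{proof}

The assignment $x \mapsto x$, $\partial \mapsto - \partial$ extends to
an anti-automorphism of $R$. We use it to view $B$ as a right
$R$-module, denoted by $A$. Thus $a \cdot x = xa$ and
$a \cdot \partial = - \partial a$, and $A$ has the same submodules as
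$B$.

\begin{theorem}\label{thm:weyl}
The Artinian $R$-modules $A$ and $B$, both of infinite length, admit a
nondegenerate pairing $A \times B \to k$.
\end{theorem}

\begin{proof}
Let $W := B \otimes_{k[x]} B$. Then $W = \bigoplus_{d \geq 0} x^d W_0$,
where $W_0$ is the $k$-vector space with basis the $e_m \otimes e_n$ for
$m,n \geq 1$. By the Leibniz rule, the formula
\[ \nabla(a \otimes b) := \partial a \otimes b + a \otimes \partial b \]
defines a $k$-linear endomorphism of $W$. In view of
(\ref{eqn:action}), we have for $w \in W_0$:
\[ \nabla(x^d w) = x^{d+1} H(w) + x^d L(w) + d \, x^{d-1} w, \]
where $H$ and $L$ are the endomorphisms of $W_0$ given by
\[ H(e_m \otimes e_n) = (m+n) \, e_m \otimes e_n, \quad
L(e_m \otimes e_n) = e_{m-1} \otimes e_n + e_m \otimes e_{n-1}. \]
As $H$ is injective, $\nabla$ raises the degree in $x$ of any nonzero
element by exactly one. Hence $W_0 \cap \nabla(W) = 0$. So there exists
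a linear form $\ell : W \to k$ which vanishes on $\nabla(W)$ and
satisfies $\ell(e_1 \otimes e_1) = 1$.

Set $f(a,b) := \ell(a \otimes b)$. Then $f(a \cdot x, b) = f(a, xb)$,
and
\[ f(a, \partial b) - f(a \cdot \partial, b)
= \ell(\nabla(a \otimes b)) = 0. \]
Since $x$ and $\partial$ generate the algebra $R$, the map $f$ is a
pairing. Its kernels are submodules which do not contain $e_1$. They are
zero by Lemma \ref{lem:uniserial}.
\end{proof}

\begin{corollary}\label{cor:lie}
Let $\fg$ be a finite-dimensional nilpotent Lie algebra over $k$. The
enveloping algebra $U(\fg)$ has a nondegenerate pairing between Artinian
modules of infinite length if and only if $\fg$ is not abelian.
\end{corollary}

\begin{proof}
If $\fg$ is abelian, then Corollary \ref{cor:pi} applies. Otherwise,
$\fg$ has a quotient whose derived algebra is central and of dimension
$1$. Dividing further by a complement of this line in the center, we
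obtain a Heisenberg algebra. Thus $U(\fg)$ maps onto $R^{\otimes n}$ for
some $n \geq 1$, and it suffices to treat the latter algebra.

The simple $R$-module $B_1$ has endomorphism ring $k$, since the kernel
of $\partial - x$ in it is $k e_1$. By the density theorem, the
submodules of the $R^{\otimes n}$-module
$B \otimes_k B_1^{\otimes (n-1)}$ are therefore the
$N \otimes_k B_1^{\otimes (n-1)}$, where $N$ is a submodule of $B$. The
same holds for the corresponding right module. The restriction of
$f^{\otimes n}$ pairs these two modules, and takes the value $1$ at
$(e_1^{\otimes n}, e_1^{\otimes n})$. As $e_1^{\otimes n}$ lies in every
nonzero submodule, this pairing is nondegenerate.
\end{proof}

\subsection{Prescribed quotients by the socles}
\label{subsec:univ}

We now let $k$ have any characteristic. The following construction
adjoins to a given algebra the operators of finite rank attached to a
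pair of dual vector spaces, as in Jacobson's description of primitive
rings with nonzero socle \cite[Chap.~IV]{Jacobson}.

\begin{theorem}\label{thm:universal}
Let $R_0$ be a $k$-algebra, $M$ a nonzero right $R_0$-module, and $N$ a
nonzero left $R_0$-module. Then there exist a surjective homomorphism of
$k$-algebras $R \to R_0$, and exact sequences of right, resp.~left,
$R$-modules
\[ 0 \longrightarrow U \longrightarrow A \longrightarrow M
\longrightarrow 0, \qquad
0 \longrightarrow V \longrightarrow B \longrightarrow N
\longrightarrow 0 \]
with the following properties:

\begin{enumerate}

\item[{\rm (i)}] $U$ and $V$ are simple, and are contained in every
nonzero submodule of $A$, resp.~$B$.

\item[{\rm (ii)}] There is a nondegenerate pairing $A \times B \to k$
over $R$.

\end{enumerate}

In particular, if $M$ and $N$ are Artinian, then so are $A$ and $B$.
\end{theorem}

\begin{proof}
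Define right $R_0$-modules $M_n$ and left $R_0$-modules $N_n$ by
$M_0 := M$, $N_0 := N$ and
\[ M_{n+1} := \Hom_k(N_0 \oplus \cdots \oplus N_n, k), \quad
N_{n+1} := \Hom_k(M_0 \oplus \cdots \oplus M_n, k). \]
Let
\[ A := \bigoplus_{n \geq 0} M_n, \quad
U := \bigoplus_{n \geq 1} M_n, \quad
B := \bigoplus_{n \geq 0} N_n, \quad
V := \bigoplus_{n \geq 1} N_n. \]
Both $U$ and $V$ are nonzero. For $a \in M_m$ and $b \in N_n$, set
\[ \langle a, b \rangle :=
\begin{cases}
a(b) & \text{if } m > n, \\
b(a) & \text{if } m < n, \\
0 & \text{if } m = n.
\end{cases} \]
This extends to a pairing $A \times B \to k$ over $R_0$. Any nonzero
$b \in B$ lies in some $N_0 \oplus \cdots \oplus N_n$, and hence
$\langle u, b \rangle = 1$ for some $u \in M_{n+1} \subset U$. Likewise,
for any nonzero $a \in A$, we have $\langle a, v \rangle = 1$ for some
$v \in V$.

The $R_0$-bimodule $F := V \otimes_k U$ carries the associative product
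\[ (v \otimes u)(v' \otimes u') :=
\langle u, v' \rangle \, v \otimes u'. \]
As $\langle \, , \, \rangle$ is balanced over $R_0$, this product is a
morphism of bimodules $F \otimes_{R_0} F \to F$. So
$R := R_0 \oplus F$ is an algebra, in which $F$ is an ideal with
quotient $R_0$. We extend the actions of $R_0$ on $A$ and $B$ to actions
of $R$ by
\[ a (v \otimes u) := \langle a, v \rangle \, u, \qquad
(v \otimes u) b := \langle u, b \rangle \, v. \]
Then $AF \subset U$ and $FB \subset V$, which gives the two exact
sequences. Moreover,
\[ \langle a (v \otimes u), b \rangle
= \langle a, v \rangle \langle u, b \rangle
= \langle a, (v \otimes u) b \rangle, \]
so that the pairing is balanced over $R$. We have seen that it is
nondegenerate; this proves (ii).

Given a nonzero $b \in B$, choose $u \in U$ with
$\langle u, b \rangle = 1$. Then $(v \otimes u) b = v$ for all
$v \in V$, and hence $V \subset Rb$. Likewise, $U \subset aR$ for any
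nonzero $a \in A$. This proves (i).
\end{proof}

\begin{remark}\label{rem:ordinal}
Taking $R_0 = k[t]$ and $M = N = k[t,t^{-1}]/k[t]$, we obtain
nondegenerate pairings of Artinian modules of infinite length in every
characteristic.

More generally, let $N$ be a vector space with a basis indexed by a
nonzero ordinal $\alpha$, and $E$ the algebra of endomorphisms that
stabilize the span of each initial segment. These spans are the only
$E$-submodules of $N$. Apply the theorem to $R_0 := E \times E^{\op}$,
with $M := N$ viewed as a right $E^{\op}$-module. Then the proper
submodules of $A$, and those of $B$, form a well-ordered chain of type
$1 + \alpha$. So there is no ordinal bound on the length either.
\end{remark}

\subsection{The classification}
\label{subsec:class}

We also need three elementary examples, for which no novelty is claimed.
Let $Q$ denote the $k[t]$-module $k[t,t^{-1}]/k[t]$, which is Artinian
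of infinite length.

\begin{enumerate}

\item[(a)] Take $S = k[t]$, $R = T = k$, $A = C = Q$ and $B = k$, with
the pairing given by scalar multiplication. Then ${}_SA$, ${}_RB$ and
$B_T$ are Artinian, and the bimodule $A$ has infinite length.

\item[(b)] Take a field extension $K/k$ of infinite degree, $S = k$,
$R = T = K$ and $A = B = C = K$, with the pairing given by
multiplication. Then $A_R$, ${}_RB$ and $B_T$ are simple, and ${}_SA$
has infinite length.

\item[(c)] Take $S = T = k[t]$, $R = k$, $A = B = Q$ and
$C = Q \otimes_k Q$, with the canonical pairing. Then both outer modules
are Artinian, and both bimodules $A$, $B$ have infinite length.

\end{enumerate}

All three pairings are nondegenerate.

Let $\cH$ be a subset of the set of four symbols (\ref{eqn:four}). We
say that $\cH$ \emph{forces} a property, if this property holds for all
rings $R,S,T$ and all nondegenerate pairings of Artinian bimodules
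$A,B$ such that the modules listed in $\cH$ are Artinian. Our answer to
Bergman's question is the following:

\begin{theorem}\label{thm:main}
With the above notation:

\begin{enumerate}

\item[{\rm (i)}] The following conditions are equivalent:

\begin{enumerate}

\item[{\rm (1)}] $\cH$ forces $A_R$ to have finite length.

\item[{\rm (2)}] $\cH$ forces the bimodule $A$ to have finite length.

\item[{\rm (3)}] $\cH$ contains $A_R$, and at least one of ${}_SA$,
$B_T$.

\end{enumerate}

\item[{\rm (ii)}] $\cH$ forces ${}_SA$ to have finite length if and only
if it contains ${}_SA$ and $A_R$.

\end{enumerate}

The symmetric statements hold for $B$. In particular, $\cH$ forces both
bimodules to have finite length if and only if it contains the two inner
modules and at least one outer module.
\end{theorem}

\begin{proof}
(i) The implication (3) $\Rightarrow$ (1) is Theorem
\ref{thm:positive}, and (1) $\Rightarrow$ (2) is obvious. If (3) fails,
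then $\cH$ is contained in $\{ {}_SA, {}_RB, B_T \}$ or in
$\{ A_R, {}_RB \}$. So (2) fails, by example (a) in the first case and
by Theorem \ref{thm:weyl} in the second.

(ii) The condition is sufficient by Theorem \ref{thm:positive} (i). If
it fails, then $\cH$ is contained in $\{ {}_SA, {}_RB, B_T \}$ or in
$\{ A_R, {}_RB, B_T \}$, and we use example (a) or (b).

The remaining assertions follow by symmetry.
\end{proof}

\begin{remarks}\label{rem:final}
(i) The theorem is unchanged if one only allows algebras over a given
field: in positive characteristic, replace Theorem \ref{thm:weyl} with
Remark \ref{rem:ordinal}.

\medskip

\noindent
(ii) It is also unchanged if one requires that $S = R = T$. Indeed, any
example may be viewed as one over the single ring $S \times R \times T$,
acting on each side of $A$, $B$ and $C$ through the appropriate
projection. This does not alter any of the lattices of submodules.

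\medskip

\noindent
(iii) By Theorem \ref{thm:main}, at least one of the bimodules has
finite length as soon as $\cH$ contains an inner module and an outer
module. In all other cases, both may have infinite length, as shown by
Theorem \ref{thm:weyl} and example (c).
\end{remarks}

\begin{thebibliography}{Mez02}

\bibitem[Ber12]{Bergman}
G.~M.~Bergman,
\emph{Bilinear maps on Artinian modules},
J. Algebra Appl. \textbf{11} (2012), no.~5, 1250090.

\bibitem[Dic66]{Dickson}
S.~E.~Dickson,
\emph{A torsion theory for Abelian categories},
Trans. Amer. Math. Soc. \textbf{121} (1966), 223--235.

\bibitem[FH97]{FH}
C.~Faith, D.~Herbera,
\emph{Endomorphism rings and tensor products of linearly compact
modules},
Comm. Algebra \textbf{25} (1997), 1215--1255.

\bibitem[Jac56]{Jacobson}
N.~Jacobson,
\emph{Structure of rings},
Amer. Math. Soc. Colloq. Publ. \textbf{37}, Providence, RI, 1956.

\bibitem[Kap48]{Kaplansky}
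I.~Kaplansky,
\emph{Rings with a polynomial identity},
Bull. Amer. Math. Soc. \textbf{54} (1948), 575--580.

\bibitem[Len75]{Lenagan}
T.~H.~Lenagan,
\emph{Artinian ideals in Noetherian rings},
Proc. Amer. Math. Soc. \textbf{51} (1975), 499--500.

\bibitem[MR73]{MR}
J.~C.~McConnell, J.~C.~Robson,
\emph{Homomorphisms and extensions of modules over certain differential
polynomial rings},
J. Algebra \textbf{26} (1973), 319--342.

\bibitem[Mez02]{Mezzetti}
G.~Mezzetti,
\emph{Bilinear products with A.C.C. on annihilators},
Comm. Algebra \textbf{30} (2002), 1039--1047.

\end{thebibliography}

\end{document}
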